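\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nuc}{\textsf{NUC}}
\newcommand{\nukc}{\textsf{NUkC}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\use}{\mathsf{use}}
\newcommand{\hS}{\widehat S}

\title{Non-Uniform $k$-Median, $k$-Means, and Every Monotone Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-uniform clustering we station $k$ vehicles of different speeds in a metric space, and each client waits for the vehicle that reaches it first. Minimizing the longest wait is the Non-Uniform $k$-Center problem of Chakrabarty, Goyal and Krishnaswamy. They gave a constant-factor bi-criteria approximation for it, and asked about the non-uniform versions of $k$-median and $k$-means.

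We give a constant-factor bi-criteria approximation for these two objectives and for \emph{every monotone norm} of the waiting times, symmetric or not. For arbitrary speeds, our deterministic polynomial-time algorithm uses three copies of each vehicle, and its cost is within an absolute constant of the optimum for the original fleet. With one copy, no polynomial factor is possible unless P$=$NP. Two copies suffice if the running time may grow by a factor $k^{O(\log\log n)}$ for symmetric norms, or $n^{O(\log k)}$ in general. For $\ell_p$ objectives with $t$ distinct speeds, we obtain a $52$-approximation with only $t$ additional vehicles of each speed.

The proofs do not use the reduction to the firefighter problem on which the bi-criteria algorithms for $k$-center rest. Our main tools are an iterative rounding theorem for covering problems in which vehicles have speeds and clients have deadlines, and an enumeration procedure that locates the fastest vehicles without knowing the scale at which they matter.
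\end{abstract}

\section{Introduction}

An emergency service that owns helicopters, vans and bicycles has to decide where to station them. It may care about the worst response time. It may equally care about the average, the average in the worst-served district, or a deadline promised to each client. When all vehicles are alike, these goals lead to $k$-center, $k$-median and their many relatives. Chakrabarty, Goyal and Krishnaswamy~\cite{CGK20} began the study of fleets with different speeds, and treated the worst response time. We consider all of these goals together.

\begin{definition}[Non-Uniform Clustering (\nuc)]
The input is an $n$-point metric space $(X,d)$, clients $C\subseteq X$, sites $F\subseteq X$, vehicles with speeds $s_1\ge\dots\ge s_k\ge0$ where $s_1>0$, and a monotone norm $\|\cdot\|$ on $\mathbb R^C$. We place each vehicle $j$ at a site $c_j\in F$. The \emph{response time} of a client $v$ is $\min_j d(v,c_j)/s_j$, where $0/0=0$ and $a/0=\infty$ for $a>0$. The goal is to minimize the norm of the vector of response times.
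\end{definition}

A norm is \emph{monotone} if $0\le w\le w'$ implies $\|w\|\le\|w'\|$. It is \emph{symmetric} if it is also invariant under permutations of the coordinates.\footnote{We assume that the norm can be evaluated in polynomial time, and that the norm of a nonnegative linear function can be minimized to within a factor $2$ over an explicitly given polytope. This is the usual setting for the ellipsoid method~\cite{GLS88}.} The $\ell_\infty$ norm gives Non-Uniform $k$-Center (\nukc). The $\ell_1$ and $\ell_2$ norms give non-uniform $k$-median and $k$-means, whose complexity is the open question posed in~\cite{CGK20}. Vehicles of speed zero model outliers, so $k$-median with outliers~\cite{Che08,KLS18} is a special case with two speeds. Asymmetric norms express individual deadlines (a weighted $\ell_\infty$ norm) and fairness between groups (the maximum of several $\ell_p$ norms).

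The hardness of \nukc{} shown in~\cite{CGK20} extends readily to the other symmetric objectives.

\begin{theorem}\label{thm:hard}
For every symmetric norm, \nuc{} has no $\mathrm{poly}(n)$-factor approximation unless P$=$NP, even on ultrametrics.
\end{theorem}

We must therefore allow copies of vehicles. Following Blauth, N\"obel and Zenklusen~\cite{BNZ25}, we count them cumulatively. A solution has \emph{load} at most $\alpha$ if, for every $j$, it uses at most $\alpha j$ copies of the vehicles $1,\dots,j$ in total. Such a solution can be realized with $\lceil\alpha\rceil$ copies of each vehicle: sort the vehicles it uses by index, and replace the $q$th one by a copy of vehicle $\lceil q/\lceil\alpha\rceil\rceil$, which is at least as fast. An \emph{$(\alpha,\beta)$-approximation} returns a solution of load at most $\alpha$ whose cost is at most $\beta$ times the optimum for the original fleet. Our main result is the following.

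\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic polynomial-time $(2+\eps,O(1/\eps))$-approximation for \nuc{} under any monotone norm. In particular, three copies of each vehicle suffice for a constant-factor approximation.
\end{theorem}

The constant depends on neither the norm nor the speeds. By Theorem~\ref{thm:hard}, the best one could hope for is two copies. We reach two with a slightly larger running time.

\begin{theorem}\label{thm:two}
For every fixed $\eps>0$, there is a deterministic $(1+\eps,O(1/\eps))$-approximation for \nuc, and hence a constant-factor approximation with two copies of each vehicle. Up to a polynomial factor, its running time is $k^{O(\log\log n)}$ for symmetric norms and $n^{O(\log k)}$ for monotone norms.
\end{theorem}

For $k$-median and $k$-means with few speeds, the surplus of vehicles can be made independent of $k$.

\begin{theorem}\label{thm:add}
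Fix an integer $p\ge1$. If the fleet has $t$ distinct speeds, there is a polynomial-time $52$-approximation for \nuc{} under the $\ell_p$ norm that uses at most $t$ additional vehicles of each speed.
\end{theorem}

\subsection{Discussion on Techniques}

A fractional solution assigns each client $v$ a fractional response time. Filtering~\cite{LV92} turns it into a deadline $\tau_v$, and it suffices to meet every deadline up to a constant factor. A vehicle of speed $s$ meets the deadline of $v$ from distance $s\tau_v$. The radius of a ball thus depends on \emph{both} the vehicle and the client. This causes two difficulties that are absent from \nukc.

The first concerns rounding. The bi-criteria algorithms for \nukc{}~\cite{CGK20,BNZ25,BP26} turn a fractional solution into an instance of the firefighter problem on a tree. They do so by letting one client represent its neighbors at each radius. The representative has to be the client that depends most on fast vehicles. With deadlines, it also has to be the client with the earliest deadline, and these need not be the same.

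We build no tree. We adapt the iterative rounding of Krishnaswamy, Li and Sandeep~\cite{KLS18}, which keeps a family of clients with disjoint sets of facilities. In our version, only the \emph{slowest} vehicles that currently serve these clients must be disjoint, and the faster ones may overlap arbitrarily. This is enough to bound the support of an extreme point on the \emph{fastest} speed, so we can round one speed at a time. A client may be handed from representative to representative many times. Along such a chain, speeds only increase and deadlines only decrease, which makes the total displacement a two-sided geometric series.

Rounding costs an additive number of vehicles, which the fastest few cannot absorb. The second difficulty is to locate these vehicles. As in~\cite{ABZ19,CGK20,BNZ25}, we let fractional solutions suggest locations, and forbid the locations that the optimum avoids. In \nukc, one point inside an optimal ball settles that ball for good. Here no scale is singled out, and our estimate of a vehicle's position may improve a very large number of times. We do not wait for the estimates to converge. A pigeonhole argument finds a few rounds in which they are stable enough, and we average the fractional solutions of those rounds. In the average, every client is either close to an estimate or hardly uses the fastest vehicles.

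\subsection{Related Work and Open Questions}

For \nukc, the bi-criteria guarantee of~\cite{CGK20} builds on work on the firefighter problem~\cite{CC10,ABZ19}. It was improved to $(1+\eps,15+\eps)$ in~\cite{BNZ25}. Blauth and Pr\"u{\ss}ner~\cite{BP26} then gave a randomized $(1+\eps,8+\eps)$-approximation and a deterministic $(O_\eps(1),2+\eps)$-approximation. For the $\ell_\infty$ norm these bounds are better than ours. Without extra centers, constant factors are known for three radii~\cite{CN21,JRSS22}, four radii~\cite{IV22}, and any fixed number of radii~\cite{ILP26}. We take from this line of work the grouping of speeds and their split into blocks~\cite{ABZ19,CGK20}. To our knowledge, averaging the LP solutions met during an enumeration is due to~\cite{BNZ25}.

With a single speed, the filtering argument of Lin and Vitter~\cite{LV92} gives a $(1+\eps,O(1/\eps))$-approximation for any monotone norm. True constant-factor approximations are known for symmetric norms~\cite{CS19}, and parameterized schemes for monotone norms in structured metrics~\cite{ABB23}. With one speed and outliers, there are constant factors for $k$-median and $k$-means~\cite{Che08,KLS18} and for individual deadlines~\cite{BCCN21}. We know of no earlier constant-factor bi-criteria result for non-uniform $k$-median or $k$-means with several positive speeds.

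We leave two questions open. Do two copies suffice in polynomial time? Theorem~\ref{thm:two} gives this for symmetric norms only when $k\le n^{O(1/\log\log n)}$. And can the additional vehicles in Theorem~\ref{thm:add} be avoided when $t$ is constant?

\section{Hardness Reduction}

We reuse the construction of~\cite{CGK20} with a larger gap. It starts from the following result.

\begin{theorem}[\cite{KM10}; see~\cite{CGK20}]
Given a rooted tree with all leaves at depth $k$, it is NP-hard to decide whether one can select at most one vertex at each depth $1,\dots,k$ so that every root-leaf path contains a selected vertex.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $X=C=F$ be the set of $n$ leaves, and let $D=2^n$. Distinct leaves whose lowest common ancestor has depth $j$ are at distance $D^{k-j}$. This is an ultrametric. Vehicle $j$ has speed $D^{k-j}$. If it is placed at a leaf $c$, it reaches the leaves below the depth-$j$ ancestor of $c$ in time at most $1$, and needs time at least $D$ for all other leaves. So if a selection exists, some placement has all response times at most $1$. If none exists, every placement has a response time of at least $D$.

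Scale the norm so that the standard basis vectors have norm $1$. Then
\begin{equation}\label{eq:sym}
\|w\|_\infty\le\|w\|\le n\|w\|_\infty\qquad\text{for all }w\ge0 .
\end{equation}
Hence the optimum is at most $n$ in the first case and at least $2^n$ in the second.
\end{proof}

\section{Iterative Rounding with Speeds and Deadlines}\label{sec:round}

From now on vehicles come in \emph{types}. Type $i\in\{1,\dots,t\}$ has a speed $\sigma_i$ and an integer budget $k_i$, where $\sigma_1\ge\dots\ge\sigma_t\ge0$. A \emph{slot} is a pair $(f,i)$ of a site and a type. We write $B(v,\rho)=\{f\in F:d(v,f)\le\rho\}$. For a vector $y\ge0$ indexed by slots and a set $B\subseteq F$, we write $y_i(B)=\sum_{f\in B}y_{f,i}$.

A \emph{demand} $e$ has a client $v_e$, a deadline $\tau_e\ge0$ and a penalty $\pi_e\in[0,\infty]$. The slot $(f,i)$ \emph{reaches} $e$ if $d(v_e,f)\le\sigma_i\tau_e$. For a finite set of demands, the fractional penalty of $y$ is
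\[
\Phi(y)=\sum_e\pi_e\cdot\max\Big\{0,\;1-\sum_i y_i\big(B(v_e,\sigma_i\tau_e)\big)\Big\},\qquad\text{where }\infty\cdot0=0 .
\]

\begin{theorem}\label{thm:round}
Suppose $y^0\ge0$ satisfies $y^0_i(F)\le k_i$ for all $i$, and $\Phi(y^0)<\infty$. In polynomial time we can find sets $S_i\subseteq F$ with $|S_i|\le k_i+t$ and the following property. The demands $e$ with $d(v_e,S_i)>52\,\sigma_i\tau_e$ for all $i$ have total penalty at most $\Phi(y^0)$.
\end{theorem}

Round every nonzero speed and deadline up to an integer power of two. This does not increase $\Phi(y^0)$. Merge the types that now have equal speeds, adding their budgets and their $y^0$-values. The sites chosen for a merged type can later be shared out among its original types. It therefore suffices to prove the theorem with $13$ in place of $52$, assuming that the speeds are distinct and that all nonzero speeds and deadlines are powers of two.

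\medskip\noindent{\bf The algorithm.}
We maintain a shrinking set $A$ of \emph{live} slots. Let $A_i$ be the live slots of type $i$, and let $N_e$ be the live slots that reach $e$. We also maintain a set $W$ of \emph{waiting} demands and a set $Q$ of \emph{anchors}. Every other demand has been \emph{served}, or has been \emph{retired} and given a \emph{parent}. An anchor $e$ has a \emph{level} $\ell(e)$, and its \emph{base} is the current set $N_e\cap A_{\ell(e)}$. The variables of the following linear program are the live slots.
\begin{equation}\label{lp}
\begin{aligned}
\min\ \sum_{e\in W}\pi_e\,(1-y(N_e))\quad\text{subject to}\quad
&y(N_e)\le1\ \ (e\in W), && y(N_e)\ge1\ \ (e\in Q),\\
&y(A_i)\le k_i\ \ (1\le i\le t), && y\ge0 .
\end{aligned}
\end{equation}
Algorithm~\ref{alg:round} uses two subroutines.

\medskip\noindent{\sf Insert}$(e)$. Set $\ell(e)$ to the slowest type that occurs in $N_e$. Let $Q'$ be the set of anchors whose bases meet $N_e\cap A_{\ell(e)}$. If some $e'\in Q'$ has $\tau_{e'}\le\tau_e$, retire $e$ with parent $e'$. Otherwise, retire every member of $Q'$ with parent $e$, and replace $Q$ by $(Q\setminus Q')\cup\{e\}$.

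\medskip\noindent{\sf Tidy}. Delete from $A$ all slots with $y$-value zero. Then remove from $W$ all demands with $y(N_e)\ge1$, and remove from $Q$ all anchors whose base is empty. {\sf Insert} the removed demands one at a time.

\begin{algorithm}[ht]
\caption{Iterative rounding.}\label{alg:round}
\begin{algorithmic}[1]
\STATE Let all slots be live and all demands be waiting. Set $Q=\emptyset$, all $S_i=\emptyset$, and $y=y^0$. Run {\sf Tidy}.
\WHILE{$A\ne\emptyset$}
\STATE Let $y$ be an optimal extreme point of~\eqref{lp}.
\IF{some live slot has value zero, or some $e\in W$ has $y(N_e)=1$}
\STATE Run {\sf Tidy}.
\ELSE
\STATE Let $i$ be the fastest type with $A_i\ne\emptyset$. Set $S_i=\{f:(f,i)\in A_i\}$.\label{step:open}
\STATE Declare every $e\in W\cup Q$ with $N_e\cap A_i\ne\emptyset$ served, and remove it from $W$ or $Q$.
\STATE Delete $A_i$ from $A$.
\ENDIF
\ENDWHILE
\end{algorithmic}
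\end{algorithm}

\begin{lemma}\label{lem:count}
The algorithm runs in polynomial time, and $|S_i|\le k_i+t$ for all $i$. The demands still waiting at the end have total penalty at most $\Phi(y^0)$, and no anchors remain.
\end{lemma}
\begin{proof}
Three invariants hold between iterations.
\begin{enumerate}
\item[(i)] The vector $y$ is feasible for~\eqref{lp}, with value at most $\Phi(y^0)$.
\item[(ii)] The bases of the anchors are nonempty and pairwise disjoint.
\item[(iii)] For an anchor $e$, no slot of $N_e$ is slower than type $\ell(e)$.
\end{enumerate}
They hold after the first line, which also removes all infinite penalties from $W$. {\sf Tidy} only inserts demands with $y(N_e)\ge1$, so it preserves (i). It preserves (ii) and (iii) by the definition of {\sf Insert}. Serving demands removes constraints and nonnegative terms of the objective, and the deletion of $A_i$ leaves $N_e$ unchanged for the demands that remain.

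Each iteration shrinks $A$ or $W$, so there are polynomially many. At the end $A=\emptyset$. Then (i) says that $Q=\emptyset$ and $\sum_{e\in W}\pi_e\le\Phi(y^0)$.

Now consider Step~\ref{step:open}. Only anchor and budget constraints can be tight at the extreme point $y$, so $|A|\le|Q|+t$. Let $Q_i$ be the set of anchors of level $i$. The other anchors have disjoint nonempty bases outside $A_i$, so $|Q|-|Q_i|\le|A|-|A_i|$. Together these give $|A_i|\le|Q_i|+t$. Since $i$ is the fastest live type, (iii) shows that for $e\in Q_i$ the base of $e$ is all of $N_e$. These sets are disjoint, and each has $y$-mass at least $1$. Hence $|Q_i|\le y(A_i)\le k_i$.
\end{proof}

\begin{lemma}\label{lem:chain}
If a demand $e$ is not waiting at the end, then $d(v_e,S_j)\le13\,\sigma_j\tau_e$ for some $j$.
\end{lemma}
\begin{proof}
Follow parents from $e$ to get a chain $e=e_0,e_1,\dots,e_q$. A parent is an anchor just after its child retires, and can itself retire only later. So the chain is finite, and it ends in a served demand $e_q$. Let $(f,j)$ be a slot that reaches $e_q$ and was opened when $e_q$ was served.

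Write $v_a$ and $\tau_a$ for the client and deadline of $e_a$. For $a<q$, let $\ell_a$ be the level of $e_a$ when it retired. At that moment $e_a$ and $e_{a+1}$ had the same level and shared a slot of that type. The level of a demand changes only when it is inserted again, and then it becomes strictly faster. Therefore
\[
\tau_0\ge\dots\ge\tau_q,\qquad
\sigma_{\ell_0}\le\dots\le\sigma_{\ell_{q-1}}\le\sigma_j,\qquad
d(v_a,v_{a+1})\le2\sigma_{\ell_a}\tau_a .
\]

Suppose $\ell_a=\ell_{a+1}$. Then $e_{a+1}$ stayed an anchor from the retirement of $e_a$ until its own. So it was displaced by a demand with a strictly smaller deadline, that is, $\tau_{a+2}<\tau_{a+1}$. By monotonicity, each pair $(\ell_a,\tau_a)$ thus occurs at most twice along the chain.

Steps with $\sigma_{\ell_a}\tau_a=0$ have length zero. For every other step, write $\sigma_{\ell_a}=2^{-\alpha}\sigma_j$ and $\tau_a=2^{-\beta}\tau_0$ with integers $\alpha,\beta\ge0$. Along the chain, $\alpha$ never increases and $\beta$ never decreases. Distinct pairs therefore have distinct values of $\beta-\alpha$. As $\alpha+\beta\ge|\beta-\alpha|$, we get
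\[
d(v_0,v_q)\le 2\cdot2\,\sigma_j\tau_0\sum_{z\in\mathbb Z}2^{-|z|}=12\,\sigma_j\tau_0 .
\]
Finally, $d(v_q,f)\le\sigma_j\tau_q\le\sigma_j\tau_0$.
\end{proof}

The two lemmas prove Theorem~\ref{thm:round}. The result for few speeds follows directly.

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Make one type for each speed. Let $0=\theta_0<\theta_1<\dots<\theta_J$ list zero and all finite values $d(v,f)/\sigma_i$. For every client $v$ and every $j$, create a demand with deadline $\theta_j$. Its penalty is $\theta_{j+1}^p-\theta_j^p$ if $j<J$, and $\infty$ if $j=J$. In an integral placement, a client with response time $\theta_j$ pays exactly $\theta_j^p$. Minimizing $\Phi$ subject to the budgets is a linear program, so we can find $y^0$ with $\Phi(y^0)\le\OPT^p$, where $\OPT$ is the optimum cost.

Apply Theorem~\ref{thm:round}. For a client $v$, let $j$ be the least index such that its response time is at most $52\,\theta_j$. This index exists because the last penalty is infinite. The earlier demands of $v$ are all missed, and their penalties add up to $\theta_j^p$. So the $p$th powers of the response times sum to at most $52^p\,\OPT^p$.
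\end{proof}

\section{Getting a $(3,O(1))$-approximation algorithm}\label{sec:main}

We now prove Theorem~\ref{thm:main} in three parts. Part I reduces the number of speeds. Part II shows how to finish once the fastest vehicles are dealt with, and Part III deals with them. A fourth part proves Theorem~\ref{thm:two}. Fix $\eps\le1/12$ with $1/\eps$ an integer. The constants in bounds on sizes and running times may depend on $\eps$, and we assume that $k$ is large when we write iterated logarithms.

\subsection{Part I: Speed Reduction}

Set $a_1=1$, $k_i=\lceil\eps a_i\rceil$ and $a_{i+1}=a_i+k_i$. Let $L$ be the last index with $a_L\le k$. For $i\le L$, type $i$ has speed $\sigma_i=s_{a_i}$ and budget $k_i$. Write $K_i=k_1+\dots+k_i=a_{i+1}-1$. Then $a_{i+1}\ge(1+\eps)a_i$ and $K_i\le(1+\eps)a_i$. In particular, $L=O(\log k)$.

\begin{lemma}\label{lem:compress}
The optimum of the typed instance is at most that of the original instance. A solution with at most $\alpha k_i$ vehicles of each type $i$ has load at most $(1+\eps)\alpha$.
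\end{lemma}
\begin{proof}
The at most $k_i$ vehicles with indices in $[a_i,a_{i+1})$ can be replaced by vehicles of type $i$, which are at least as fast. Conversely, a vehicle of type $i$ is a copy of vehicle $a_i$. For $a_i\le j<a_{i+1}$, the solution uses at most $\alpha K_i\le(1+\eps)\alpha j$ copies of the vehicles $1,\dots,j$.
\end{proof}

From here on, $\OPT$ is the optimum of the typed instance. We fix an optimal solution, and let $O_i$ be the multiset of the $k_i$ sites at which it places type $i$.

The budgets are nondecreasing. Let $m$ be the number of types with $k_i<2L/\eps$, and let $h\le m$ be the number with $k_i<2m/\eps$. Since $k_i\ge\eps a_i$ and the $a_i$ grow geometrically,
\begin{equation}\label{eq:sizes}
K_m=O(\log k),\qquad m=O(\log\log k),\qquad K_h=O(\log\log k),\qquad h=O(\log\log\log k).
\end{equation}

\subsection{Part II: Serving the Clients of Slow Vehicles}

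Fix a number $g$, and call the types $1,\dots,g$ \emph{fast}.

\begin{definition}
A \emph{$g$-certificate} consists of sets $\hS_i\subseteq F$ with $|\hS_i|\le k_i$ for $i\le g$, a vector $y\ge0$ with $y_i(F)\le k_i$ for all $i$, and deadlines $\tau\in\mathbb R^C_{\ge0}$. Every client $v$ must satisfy at least one of the following:
\[
\text{\rm(a)}\ \ d(v,\hS_i)\le39\,\sigma_i\tau_v\ \text{ for some }i\le g;\qquad\qquad
\text{\rm(b)}\ \ \sum_{i>g}y_i\big(B(v,\sigma_i\tau_v)\big)\ge1-3\eps .
\]
The \emph{value} of the certificate is $\|\tau\|$.
\end{definition}

\begin{lemma}\label{lem:finish}
From an $h$-certificate we can compute in polynomial time a solution of load at most $2+12\eps$ and cost at most $52\|\tau\|$. From an $m$-certificate we obtain the same cost with load at most $1+7\eps$.
\end{lemma}
\begin{proof}
Opening the sets $\hS_i$ takes care of the clients that satisfy (a).

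Given an $h$-certificate, each remaining client gets mass at least $(1-3\eps)/2$ in (b) from one of the two blocks of types $(h,m]$ and $(m,L]$. Assign it to such a block, as a demand with deadline $\tau_v$ and infinite penalty. In each block, multiply $y$ by $\lambda=2/(1-3\eps)$, and apply Theorem~\ref{thm:round} with budgets $\lceil\lambda k_i\rceil$. Every assigned client gets response time at most $52\tau_v$.

A block with $t\ge1$ types opens at most $\lambda k_i+2t$ vehicles of type $i$. By the choice of $h$ and $m$, we have $2t\le\eps k_i$ in both blocks. By Lemma~\ref{lem:compress}, the load is at most $(1+\eps)(\lambda+\eps)\le2+12\eps$. The cost bound follows from the monotonicity of the norm.

Given an $m$-certificate, only the block $(m,L]$ is needed. We take $\lambda=1/(1-3\eps)$, and the load is at most $(1+\eps)(\lambda+\eps)\le1+7\eps$.
\end{proof}

Certificates can be checked in polynomial time. So we may enumerate candidates, discard the invalid ones, and keep one of least value. The candidates come from the following relaxation. For a set $Z$ of \emph{forbidden} slots, let $\mathcal P(Z)$ consist of all $(x,y)\ge0$ with
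\[
\sum_{f,i}x_{v,f,i}=1\ \ (v\in C),\qquad x_{v,f,i}\le y_{f,i},\qquad y_i(F)\le k_i,\qquad y_{f,i}=0\ \ ((f,i)\in Z).
\]
Variables $x_{v,f,i}$ with $d(v,f)/\sigma_i=\infty$ are omitted. Let $T_v(x)=\sum_{f,i}x_{v,f,i}\,d(v,f)/\sigma_i$. To \emph{solve} $\mathcal P(Z)$ is to find a point that minimizes $\|T(x)\|$ to within a factor $2$. We call $Z$ \emph{consistent} if it contains no slot $(o,i)$ with $o\in O_i$. In that case $\mathcal P(Z)$ is nonempty, and its solution has $\|T(x)\|\le2\,\OPT$. By convexity, any average of such solutions obeys the same bound. An enumeration branch on which $\mathcal P(Z)$ is empty is abandoned.

Given $x$ and $\tau$, let $\use_i(v)=\sum_{f\in B(v,\sigma_i\tau_v)}x_{v,f,i}$.

\begin{lemma}\label{lem:markov}
Let $(x,y)\in\mathcal P(\emptyset)$, let $\tau\ge T(x)/\eps$, and let $|\hS_i|\le k_i$ for $i\le g$. Suppose that $\sum_{i\le g}\use_i(v)\le2\eps$ for every client $v$ that violates {\rm(a)}. Then $(\hS,y,\tau)$ is a $g$-certificate.
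\end{lemma}
\begin{proof}
Markov's inequality gives $\sum_i\use_i(v)\ge1-\eps$. Subtract the fast types, and use $x_{v,f,i}\le y_{f,i}$.
\end{proof}

\subsection{Part III: Locating the Fast Vehicles}

The places where a fractional solution concentrates can be summarized by a few sites. We find them with the greedy procedure of Plesn\'{\i}k~\cite{Ple87}.

\begin{lemma}\label{lem:net}
Given $\mu:F\to\mathbb R_{\ge0}$ and $\delta>0$, we can efficiently find a set $U\subseteq F$ of at most $\mu(F)/\delta$ \emph{leaders} such that $d(v,U)\le3\rho$ for every client $v$ and radius $\rho$ with $\mu(B(v,\rho))\ge\delta$.
\end{lemma}
\begin{proof}
If $\mu(F)<\delta$, take $U=\emptyset$. Otherwise, let $\rho_v$ be the least radius with $\mu(B(v,\rho_v))\ge\delta$. Scan the clients by increasing $\rho_v$, and keep the ball $B(v,\rho_v)$ if it is disjoint from those kept so far. Put one site from each kept ball into $U$. Every ball $B(v,\rho_v)$ meets a kept ball of radius at most $\rho_v$, so $d(v,U)\le3\rho_v$.
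\end{proof}

Let $K=K_g$, $\delta=\eps/g$ and $R=g/\eps$. For $j\ge1$, let $H_j=(2K+2)^{j-1}$. Algorithm~\ref{alg:enum} keeps a \emph{proxy} site $\psi(o)$ for each of the $K$ fast vehicles $o$ of the optimum. It does not know where these vehicles are, so it tries every way of updating the proxies.

\begin{algorithm}[ht]
\caption{Enumeration of candidate certificates.}\label{alg:enum}
\begin{algorithmic}[1]
\STATE Set $Z=\emptyset$, and put all $K$ proxies at an arbitrary site.
\FOR{$r=1,\dots,H_R$}
\STATE Solve $\mathcal P(Z)$ to get $(x^r,y^r)$.
\STATE For each $i\le g$, apply Lemma~\ref{lem:net} to $y^r_i$ and $\delta$. Let $U^r$ be the union of the sets of leaders.
\STATE {\bf Branch:} each proxy either stays or moves to a site of $U^r$.\label{step:branch}
\STATE Let $\hS^r_i$ be the set of sites now occupied by the proxies of type $i$.
\STATE For all $u\in U^1\cup\dots\cup U^r$ and $i\le g$, add to $Z$ every slot $(f,i)$ with $d(u,f)<\frac13d(u,\hS^r_i)$.\label{step:forbid}
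\ENDFOR
\STATE {\bf Branch} over all choices of $R$ rounds $r_1<\dots<r_R$.
\STATE Let $(x,y)$ be the average of the $R$ solutions $(x^{r_a},y^{r_a})$. Output $\hS=\hS^{r_R}$, $y$, and $\tau=T(x)/\eps$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:enum}
Algorithm~\ref{alg:enum} has at most $(1+K/\delta)^{KH_R}H_R^R$ branches. One of them outputs a $g$-certificate of value at most $2\,\OPT/\eps$.
\end{lemma}
\begin{proof}
The number of branches follows from $|U^r|\le K/\delta$.

We follow one particular branch in Step~\ref{step:branch}. The proxy of $o$ moves to the leader $u\in U^r$ nearest to $o$ if $d(o,u)<\frac12d(o,\psi(o))$, and otherwise it stays. Let $\psi^r(o)$ be its position after round $r$. Each move at least halves the distance to $o$. By induction on $r$,
\begin{equation}\label{eq:proxy}
d(o,\psi^r(o))\le2\,d(o,u)\qquad\text{for all }u\in U^1\cup\dots\cup U^r .
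\end{equation}
For such a leader, $d(u,\psi^r(o))\le3\,d(u,o)$, and so $d(u,\hS^r_i)\le3\,d(u,O_i)$. Step~\ref{step:forbid} therefore keeps $Z$ consistent. It follows that $\|\tau\|\le2\,\OPT/\eps$ for any choice of the $R$ rounds.

A proxy may be much closer to a leader than the true vehicle is, and then Step~\ref{step:forbid} forbids too little. However, two further moves correct this for good. To keep track of it, define for $r\le q$
\[
M_r(q)=\sum_o\min\{2,\ \text{the number of moves of the proxy of $o$ in rounds }r+1,\dots,q\}.
\]
This integer is nondecreasing in $q$, and it lies between $0$ and $2K$.

\begin{claim}\label{cl:stable}
If $r\le q\le q'$ and $M_r(q)=M_r(q')$, then $d(u,\hS^{q'}_i)\le3\,d(u,\hS^q_i)$ for all $u\in U^r$ and $i\le g$.
\end{claim}
\begin{proof}
Every term of $M_r$ has the same value at $q$ and at $q'$. So for each $o$, either $\psi^q(o)=\psi^{q'}(o)$, or the proxy moved at least twice in rounds $r+1,\dots,q$. In the second case, \eqref{eq:proxy} shows that $\psi^q(o)$ and $\psi^{q'}(o)$ both lie within $\frac12d(o,u)$ of $o$. Then $d(u,\psi^{q'}(o))\le\frac32d(u,o)\le3\,d(u,\psi^q(o))$.
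\end{proof}

\begin{claim}\label{cl:pigeon}
Any $H_j$ consecutive rounds contain rounds $r_1<\dots<r_j$ such that $M_{r_a}(r_{a+1}-1)=M_{r_a}(r_j)$ for all $a<j$.
\end{claim}
\begin{proof}
We use induction on $j$; the case $j=1$ is trivial. Let $r_1$ be the first round. The remaining rounds contain $2K+1$ disjoint intervals of length $H_{j-1}$. There are at most $2K$ rounds $q$ with $M_{r_1}(q)>M_{r_1}(q-1)$, so some interval contains none of them. Choose $r_2,\dots,r_j$ inside this interval by induction.
\end{proof}

Choose $r_1,\dots,r_R$ by Claim~\ref{cl:pigeon}. Let $v$ be a client that violates (a). Fix $i\le g$, and put $\rho=\sigma_i\tau_v$, so that $d(v,\hS_i)>39\rho$.

Suppose that $y^{r_a}_i(B(v,\rho))\ge\delta$ for some $a<R$. Then some leader $u\in U^{r_a}$ has $d(v,u)\le3\rho$, and hence $d(u,\hS_i)>36\rho$. By Claim~\ref{cl:stable} with $q=r_{a+1}-1$ and $q'=r_R$, we get $d(u,\hS^q_i)>12\rho$. So in round $q$, type $i$ is forbidden on all of $B(u,4\rho)\supseteq B(v,\rho)$. Thus $y^{r_b}_i(B(v,\rho))=0$ for every $b>a$.

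Consequently, at most one of the $R$ chosen solutions has type-$i$ mass $\delta$ or more in $B(v,\rho)$. The client $v$ is assigned to these slots to extent at most $1$ in that solution, and less than $\delta$ in each of the others. This gives $\use_i(v)\le1/R+\delta=2\eps/g$. Summing over $i\le g$ and applying Lemma~\ref{lem:markov} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:enum} with $g=h$. By~\eqref{eq:sizes}, we have $K=O(\log\log k)$ and $R=O(\log\log\log k)$. Hence $H_R\le\exp(O((\log\log\log k)^2))=(\log k)^{o(1)}$. The number of branches is therefore $\exp((\log k)^{o(1)})=k^{o(1)}$, and each takes polynomial time.

Apply Lemma~\ref{lem:finish} to the best certificate found. The result has load at most $2+12\eps$ and cost at most $104\,\OPT/\eps$. Rescaling $\eps$ gives the theorem. With $\eps=1/12$, the load is at most $3$ and the approximation factor is $1248$.
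\end{proof}

\subsection{Part IV: Two Copies}

By Lemma~\ref{lem:finish}, Theorem~\ref{thm:two} needs only an $m$-certificate of small value. There are now $K_m=O(\log k)$ fast vehicles, which is too many for Algorithm~\ref{alg:enum}. For symmetric norms, however, only $O(\log n)$ time scales matter. We can then guess the scale of the distance from each leader to the optimum. To keep the number of leaders at $O(\log k)$, we examine the types with large budgets only rarely.

\begin{lemma}\label{lem:sym}
For a symmetric norm, we can find an $m$-certificate of value at most $3\,\OPT/\eps$ in time $k^{O(\log\log n)}$ times a polynomial.
\end{lemma}
\begin{proof}
Scale the norm so that~\eqref{eq:sym} holds. Guess the largest response time $\Delta$ in the optimum, for which there are polynomially many candidates. Then $\Delta\le\OPT\le n\Delta$. Put
\[
\Gamma=\big\{2^j\Delta/n:\ 0\le j\le\lceil\log_2(8n^2/\eps)\rceil\big\},\qquad
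b_i=2(m-i+1)^2/\eps,\qquad R=b_1,\qquad q_i=\lfloor R/b_i\rfloor\ge1 .
\]
Note that $\sum_{i\le m}1/b_i\le\eps$.

\medskip\noindent{\bf The enumeration.}
Start with $Z=\emptyset$ and run $R$ rounds. In round $r$, solve $\mathcal P(Z)$ to get $(x^r,y^r)$. Then \emph{examine} every type $i\le m$ for which $q_i$ divides $r$, as follows. Apply Lemma~\ref{lem:net} to $y^1_i+\dots+y^r_i$ with threshold $R/b_i$. For each resulting leader $u$, guess the largest $\gamma\in\Gamma$ such that $B(u,\sigma_i\gamma)$ contains no site of $O_i$, or that there is no such $\gamma$. If there is one, forbid type $i$ on this ball. Correct guesses keep $Z$ consistent.

At the end, let $U_i$ be the set of all leaders found for type $i$. Guess the set $\hS_i\subseteq U_i$ that consists of a nearest leader for each $o\in O_i$; it is empty if $U_i$ is. Then $|\hS_i|\le k_i$, and $d(u,\hS_i)\le2\,d(u,O_i)$ for all $u\in U_i$. Let $(x,y)$ be the average of the $R$ solutions, and set $\tau_v=\max\{T_v(x)/\eps,\ \Delta/n\}$.

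\medskip\noindent{\bf Correctness.}
With correct guesses, $\|T(x)\|\le2\,\OPT$. By~\eqref{eq:sym}, we get $\|\tau\|\le2\,\OPT/\eps+\Delta\le3\,\OPT/\eps$ and $\Delta/n\le\tau_v\le2n\Delta/\eps$. In particular, for each client $v$ some $\gamma\in\Gamma$ lies in $[4\tau_v,8\tau_v]$.

Let $v$ violate (a), fix $i\le m$, and put $\rho=\sigma_i\tau_v$. Suppose that at some examination of type $i$, the accumulated type-$i$ mass in $B(v,\rho)$ is at least $R/b_i$. Then one of the leaders $u$ of that examination has $d(v,u)\le3\rho$. Hence $d(u,O_i)\ge\frac12d(u,\hS_i)>18\rho$. The guess for $u$ is therefore at least $4\tau_v$, and type $i$ is forbidden on $B(u,4\rho)\supseteq B(v,\rho)$ from then on.

Consider the last examination at which this mass was below $R/b_i$, or the start of the process if there is none. After that moment, at most $q_i$ rounds put type-$i$ mass into $B(v,\rho)$. In each of them, $v$ is assigned to extent at most $1$. So $\use_i(v)\le(R/b_i+q_i)/R\le2/b_i$. These bounds sum to at most $2\eps$, and Lemma~\ref{lem:markov} applies.

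\medskip\noindent{\bf Running time.}
Type $i$ is examined at most $R/q_i\le2b_i$ times, and each examination gives at most $k_ib_i$ leaders. Since $k_i\le a_i\le a_m(1+\eps)^{-(m-i)}$, the total number of leaders is at most
\[
\sum_{i\le m}2k_ib_i^2\le\frac{8a_m}{\eps^2}\sum_{j\ge0}\frac{(j+1)^4}{(1+\eps)^j}=O(K_m)=O(\log k).
\]
For each leader we guess one of $O(\log n)$ values, and whether it belongs to $\hS_i$. This makes $(\log n)^{O(\log k)}=k^{O(\log\log n)}$ branches for each value of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For symmetric norms, combine Lemmas~\ref{lem:sym} and~\ref{lem:finish}.

For a general monotone norm, guess $\hS_i=O_i$ for all $i\le m$, among $n^{K_m}=n^{O(\log k)}$ possibilities. Forbid all other fast slots, solve the relaxation, and set $\tau=T(x)/\eps$. A client that violates (a) has $\use_i(v)=0$ for all $i\le m$. So Lemma~\ref{lem:markov} gives an $m$-certificate of value at most $2\,\OPT/\eps$, and Lemma~\ref{lem:finish} applies again.

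In both cases the load is at most $1+7\eps$ and the cost is at most $156\,\OPT/\eps$. Rescaling $\eps$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABB23} F.~Abbasi, S.~Banerjee, J.~Byrka, P.~Chalermsook, A.~Gadekar, K.~Khodamoradi, D.~Marx, R.~Sharma and J.~Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. \emph{FOCS}, 2023.

\bibitem{ABZ19} D.~Adjiashvili, A.~Baggio and R.~Zenklusen. Firefighting on trees beyond integrality gaps. \emph{ACM Trans. Algorithms} 15(2), 2019.

\bibitem{BCCN21} T.~Bajpai, D.~Chakrabarty, C.~Chekuri and M.~Negahbani. Revisiting priority $k$-center: fairness and outliers. \emph{ICALP}, 2021.

\bibitem{BNZ25} J.~Blauth, C.~N\"obel and R.~Zenklusen. Toward optimal approximations for resource-minimization for fire containment on trees and non-uniform $k$-center. arXiv:2512.17049, 2025.

\bibitem{BP26} J.~Blauth and S.~Pr\"u{\ss}ner. Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation. arXiv:2611.17100, 2026.

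\bibitem{CGK20} D.~Chakrabarty, P.~Goyal and R.~Krishnaswamy. The non-uniform $k$-center problem. \emph{ACM Trans. Algorithms} 16(4), 2020. arXiv:1605.03692.

\bibitem{CN21} D.~Chakrabarty and M.~Negahbani. Robust $k$-center with two types of radii. \emph{IPCO}, 2021.

\bibitem{CS19} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum norm and ordered optimization problems. \emph{STOC}, 2019.

\bibitem{CC10} P.~Chalermsook and J.~Chuzhoy. Resource minimization for fire containment. \emph{SODA}, 2010.

\bibitem{Che08} K.~Chen. A constant factor approximation algorithm for $k$-median clustering with outliers. \emph{SODA}, 2008.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{ILP26} Inamdar, Lochet and Panolan, 2026. Result as reported in~\cite[Section~1.3]{BP26}.

\bibitem{IV22} T.~Inamdar and K.~Varadarajan. Non-uniform $k$-center and greedy clustering. \emph{SWAT}, 2022.

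\bibitem{JRSS22} X.~Jia, L.~Rohwedder, K.~Sheth and O.~Svensson. Towards non-uniform $k$-center with constant types of radii. \emph{SOSA}, 2022.

\bibitem{KM10} A.~King and G.~MacGillivray. The firefighter problem for cubic graphs. \emph{Discrete Math.} 310(3), 2010.

\bibitem{KLS18} R.~Krishnaswamy, S.~Li and S.~Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. \emph{STOC}, 2018.

\bibitem{LV92} J.-H.~Lin and J.~S.~Vitter. Approximation algorithms for geometric median problems. \emph{Inform. Process. Lett.} 44(5), 1992.

\bibitem{Ple87} J.~Plesn\'{\i}k. A heuristic for the $p$-center problem in graphs. \emph{Discrete Appl. Math.} 17(3), 1987.

\end{thebibliography}
\end{document}
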